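\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbf{P}}
\def\DD{\mathbb{D}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\Fn{\mathcal{F}^{\mathrm{ns}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Moduli of non-standard Nikulin surfaces]{The unirationality of the moduli spaces of non-standard Nikulin surfaces of genus at most $29$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of non-standard Nikulin surfaces of genus $g$ is unirational for every odd $g\leq 29$. This was known for $g\leq 11$. A general such surface has a second polarization of genus $g$, whose projective model has two $D_4$ singularities. We parametrize these models by trees of rational curves on a quadric threefold, on the quintic del Pezzo threefold, or on the Lagrangian Grassmannian $LG(3,6)$.
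\end{abstract}

\maketitle

\section{Introduction}

A polarized Nikulin surface of genus $g$ is a triple $(S,M,H)$, where $S$ is a complex $K3$ surface containing eight disjoint smooth rational curves with $N_1+\cdots+N_8\sim 2M$, and $H$ is a primitive nef class with $H^2=2g-2$ and $H\cdot M=0$. Such surfaces arise as quotients of $K3$ surfaces by symplectic involutions. By \cite{vGS}, \cite{GS} they come in two types, \emph{standard} or \emph{non-standard}, according to whether or not $H,M,N_1,\ldots,N_8$ span a primitive sublattice of $\Pic(S)$. The non-standard type occurs in odd genus and has an irreducible $11$-dimensional moduli space $\Fn_g$. Its very general member is the quotient of a $K3$ surface with Picard lattice $\langle g-1\rangle\oplus E_8(-2)$.

The birational geometry of these spaces has been studied mostly because of their links with moduli of Prym and spin curves. In the standard case, unirationality for $g\leq 7$ is due to Farkas and Verra \cite{FV1}, \cite{FV2}, and rationality for $g=8$ to Verra \cite{V}. In the non-standard case, Knutsen, Lelli-Chiesa and Verra \cite{KLV} proved that $\Fn_7$ and $\Fn_{11}$ are rational and that $\Fn_9$ is unirational. The unirationality of $\Fn_3$ and $\Fn_5$ can be read off from the projective models in \cite{GS} and \cite[\S 2]{KLV}. We refer to \cite{LKV} for applications to branched double covers of curves, and to \cite{Ba} for a uniruledness criterion for modular varieties of this kind. Our main result is the following.

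\begin{theorem}\label{thm:main}
The moduli space $\Fn_g$ is unirational for every odd $g$ with $3\leq g\leq 29$.
\end{theorem}

To our knowledge, the nine cases $13\leq g\leq 29$ are new. The constructions of \cite{KLV} realize $S$ inside a Segre variety whose dimension grows with $g$. We use a different structure on $S$. Let $\DD:=D_4(-1)^{\oplus 2}$ and
$$\Pi_g:=\ZZ\ell\oplus \DD, \qquad \ell^2=2g-2.$$
We call a quasi-polarized $K3$ surface $(S,\ell)$ \emph{admissible} if $(\Pic(S),\ell)\cong(\Pi_g,\ell)$. Let $\cD_g$ be the closure of the locus of admissible surfaces in the moduli space of quasi-polarized $K3$ surfaces of genus $g$. For every odd $g$ we construct a dominant rational map $\cD_g\dashrightarrow \Fn_g$. Theorem \ref{thm:main} is then a consequence of the following statement.

\begin{theorem}\label{thm:D4}
The moduli space $\cD_g$ of $K3$ surfaces of genus $g$ with two $D_4$ singularities is unirational for every odd $g$ with $13\leq g\leq 29$.
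\end{theorem}

Let us outline the proof. We replace $\ell$ by a class $h=\ell-\omega$ of degree $6$, $10$ or $16$, where $\omega\in \DD$. In the model given by $h$, one or both singular points become trees of rational curves of low degree. We then fix the trees and let the surface vary. Changing the polarization in order to reach a model containing rational curves is a known strategy, used systematically for elliptic $K3$ surfaces by Fortuna, Hoff and Mezzedimi \cite{FHM}. In our situation the class $\ell$ controls all curves on $S$, so that the required independence statements can be proved by hand.

For $g\leq 25$ the surfaces containing a given configuration form a projective space or a Grassmannian. For $g=27$ the surface is determined by three pointed lines and a tangent plane on the quintic del Pezzo threefold. For $g=29$ the two trees lie on $LG(3,6)\subseteq \PP^{13}$, and they cannot be chosen independently, because their linear spans have to meet. We show that the point of intersection lies in the open orbit of $\mathrm{Sp}_6$. After passing to a double cover of this orbit, the problem splits into one problem for each tree, and each of these is solved by a conic bundle with a section.

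\section{Nikulin surfaces and $K3$ surfaces with two $D_4$ singularities}

Throughout, $g=2d+1\geq 3$. For $u\in\DD$ we write $|u|^2:=-u^2$.

\subsection{The Picard lattice}
Let $\mathbf N$ be the lattice spanned by $M,N_1,\ldots,N_8$. Set $k=2$ if $d$ is odd and $k=4$ if $d$ is even. By \cite{GS}, see also \cite[\S 2]{KLV}, the Picard lattice of a very general member of $\Fn_g$ is the overlattice $\Lambda_g$ of $\ZZ H\oplus\mathbf N$ generated by $\frac12(H-N_1-\cdots-N_k)$.

We denote the simple roots of the $i$-th summand of $\DD$ by $\alpha_{i0},\ldots,\alpha_{i3}$, where $\alpha_{i0}$ is the central one. A \emph{marking} of an admissible surface is an isometry $\Pi_g\cong\Pic(S)$ which preserves $\ell$ and sends the $\alpha_{ij}$ to the eight smooth rational curves orthogonal to $\ell$. Two markings differ by an automorphism of the Dynkin diagram. Marked admissible surfaces are the very general points of the moduli space $\mathcal K_g$ of $\Pi_g$-polarized $K3$ surfaces, which is irreducible of dimension $11$ by \cite{Do}. Hence the same holds for $\cD_g$.

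\begin{proposition}\label{prop:lattice}
The lattices $\Lambda_g$ and $\Pi_g$ are isometric, and there is a dominant rational map $\cD_g\dashrightarrow\Fn_g$.
\end{proposition}

\begin{proof}
The discriminant group $A_{\mathbf N}$ consists of the even subsets $I\subseteq\{1,\ldots,8\}$ modulo complement, with quadratic form $|I|/2$ modulo $2$. It is a sum of three hyperbolic planes over $\mathbb F_2$, and its orthogonal group is $O_6^+(2)=\mathfrak S_8$. The elements $x=\{1,\ldots,k\}$ and $y=\{k,\ldots,k+3\}$ span a hyperbolic plane, with $y$ isotropic. Its orthogonal complement $A'$ is a sum of two hyperbolic planes, hence $A'\cong A_{\DD}$. The overlattice $\Lambda_g$ is given by the isotropic element $\gamma=H/2+x$, so
\begin{equation}\label{eq:disc}
A_{\Lambda_g}=\gamma^{\perp}/\gamma=\Bigl\langle \frac{H}{4d}+y\Bigr\rangle\oplus A'\ \cong\ \Bigl\langle\frac{\ell}{4d}\Bigr\rangle\oplus A_{\DD}=A_{\Pi_g}.
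\end{equation}
Both lattices have signature $(1,8)$ and their discriminant groups have length $5$. By \cite[Theorem 1.14.2]{Ni}, the isomorphism (\ref{eq:disc}) is induced by an isometry $\phi\colon\Lambda_g\to\Pi_g$.

The nef cone of a marked admissible surface is a chamber of $\Pi_g\otimes\mathbb R$ which does not depend on the surface. After composing $\phi$ with reflections and a sign, we may assume that $\phi(H)$ is nef and that the $\phi(N_i)$ are effective. The $\pm N_i$ are the only roots of $\Lambda_g$ orthogonal to $H$, so the $\phi(N_i)$ are smooth rational curves. This defines a rational map $\mathcal K_g\dashrightarrow \Fn_g$. It preserves the underlying surface, so it is generically finite, and therefore dominant.

It remains to see that the image of an admissible surface does not depend on the marking. Let $\sigma$ be a diagram automorphism. In (\ref{eq:disc}) it acts trivially on the first summand. Choose $\rho\in\mathfrak S_8$ which fixes $x$ and $y$ and acts on $A'$ as $\sigma$ does. Then $\rho$ extends to an isometry of $\Lambda_g$ fixing $H$ and $M$. The isometry $\sigma\phi\rho^{-1}\phi^{-1}$ of $\Pic(S)$ is trivial on the discriminant group. It maps the ample class $\phi(nH-M)$, $n\gg0$, to the ample class $\sigma\phi(nH-M)$. By the Torelli theorem it is induced by an automorphism of $S$, which identifies the two Nikulin structures.
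\end{proof}

\subsection{Projective models of low degree}
Write $D_4=\{x\in\ZZ^4:\sum x_i \text{ even}\}$, with simple roots $e_2-e_3$, $e_1-e_2$, $e_3-e_4$, $e_3+e_4$. For $a\geq0$ and $b\geq 1$ odd, the vector \emph{of type $(a,b)$} is $(a+b+1,a+1,1,0)\in D_4$. Its Euclidean products with the simple roots are $a,b,1,1$. The vectors of types $(0,1)$, $(1,1)$, $(0,3)$, $(2,1)$, $(3,1)$ have squared lengths $6$, $14$, $18$, $26$, $42$.

Fix a marked admissible surface $S$ and set $h:=\ell-\omega_1-\omega_2$. Here $\omega_i$ lies in the $i$-th summand of $\DD$, and is either zero or of the type shown in the following table.
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
g&13&15&17&19&21&23&25&27&29\\ \hline
\omega_1&(0,3)&(0,1)&(2,1)&(0,1)&(0,1)&(1,1)&(0,1)&(3,1)&(1,1)\\ \hline
\omega_2&0&(0,1)&0&(1,1)&(0,3)&(1,1)&(2,1)&0&(2,1)\\ \hline
h^2&6&16&6&16&16&16&16&10&16\\ \hline
\end{array}
$$
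Every class can be written uniquely as $D=mh+u$ with $u\in\DD$. We call $m=D\cdot\ell/\ell^2$ the \emph{level} of $D$. An effective class has level $m\geq0$. If $m=0$, it is supported on the curves $\alpha_{ij}$ and has $h^0=1$.

\begin{proposition}\label{prop:h}
\begin{enumerate}
\item The system $|h|$ is base point free and maps $S$ birationally onto a normal surface $\overline S$. It contracts precisely the curves $\alpha_{ij}$ with $h\cdot\alpha_{ij}=0$.
\item If $h=A+B$ with $A$ and $B$ effective, then $h^0(A)=1$ or $h^0(B)=1$.
\item Let $D$ be a class of level $1$ with $D\cdot\alpha_{ij}\geq0$ for all $i,j$. Then $h^0(D)=\max\{0,\frac12D^2+2\}$. If moreover $D^2\geq0$, then $|D|$ is base point free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma=mh+u$ be an irreducible curve with $m\geq1$ and $\Gamma^2\in\{-2,0\}$. Then $u\neq0$, so
$$2m\,(h\cdot\Gamma)=m^2h^2+|u|^2+\Gamma^2\geq m^2h^2.$$
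Thus $h\cdot\Gamma\geq3$. Since $h$ is primitive and $h\cdot\alpha_{ij}\geq0$, part (1) follows from the criteria of \cite{SD}. Part (2) holds because $A$ or $B$ has level $0$.

Every member of $|D|$ has the form $\Gamma+\beta$, with $\Gamma$ irreducible of level $1$ and $\beta$ effective of level $0$. We have $\Gamma^2=D^2-2D\cdot\beta-|\beta|^2$, which is less than $D^2$ unless $\beta=0$. Hence $|D|=\emptyset$ if $D^2\leq-4$. If $D^2\geq-2$, the reducible members lie in countably many linear systems of dimension less than $\frac12D^2+1$. So $|D|$ has an irreducible member, and (3) follows from \cite{SD}.
\end{proof}

We recall Mukai's theorem \cite{Mu}; see also \cite{GLT}, where it is formulated for quasi-polarized surfaces. Suppose that $h^0(A)h^0(B)<h^0(h)$ for every decomposition $h=A+B$ with $A,B\neq0$. If $h^2=16$, then $\overline S$ is the intersection of $LG(3,6)\subseteq\PP^{13}$ with a $\PP^9$. If $h^2=10$, then $\overline S$ is a complete intersection of four hyperplanes and a quadric in the cone over $G(2,5)$, and it avoids the vertex. By Proposition \ref{prop:h}, the hypothesis holds in our case.

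\begin{proposition}\label{prop:W}
If $h^2=6$, then $\overline S$ is a cubic section of a smooth quadric threefold. If $h^2=10$, then $\overline S$ is a quadric section of the smooth quintic del Pezzo threefold.
\end{proposition}

\begin{proof}
For $h^2=6$ the surface is a complete intersection of type $(2,3)$ by \cite{SD}. If the quadric were singular, its pencils of planes would contradict Proposition \ref{prop:h}(2).

Let $h^2=10$. Denote by $\cU^\vee$ the pull-back to $S$ of the dual tautological bundle of $G(2,V)$, where $\dim V=5$. The kernel $K$ of $\bigwedge^2V^\vee\to H^0(h)$ has dimension $3$ or $4$, and it cuts out a section of $G(2,V)$ of the expected dimension. In particular $V^\vee\to H^0(\cU^\vee)$ is injective, since otherwise this section would be a $G(2,4)$.

Suppose that $0\neq s\wedge t\in K$. Then $s$ and $t$ lie in a saturated line subsheaf $\OO_S(A)\subseteq\cU^\vee$, and $h-A$ is effective because $\cU^\vee$ is globally generated. Hence $h^0(h-A)=1$. A $4$-dimensional subspace of $V^\vee$ then lies in $H^0(A)$, which gives the contradiction $\dim K\geq6$. So $\PP(K)$ is disjoint from the variety of decomposable forms. This is the dual variety of $G(2,V)$ and has codimension $3$. It follows that $\dim K=3$ and that $K$ cuts out a smooth threefold.
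\end{proof}

\subsection{Trees of rational curves}
Let $W$ be the ambient variety of $\overline S$ obtained above.

\begin{definition}
A \emph{tree of type $(a,b)$} in $W$ has three ordered \emph{legs}, which are smooth rational curves of degrees $b,1,1$. If $a\geq1$, the legs are disjoint, and each meets transversally at one point a further smooth rational curve of degree $a$, called the \emph{spine}. If $a=0$, the legs pass through one point with independent tangent directions and are otherwise disjoint.
\end{definition}

A tree $T$ has degree $e=a+b+2$, and $h^0(\OO_T(n))=ne+1$ for $n\geq0$. When $W$ is homogeneous, trees of a given type form an irreducible unirational variety $\cT_{a,b}$. Indeed, the spaces $M_{0,n}(W,c)$ of pointed rational curves of degree $c$ are irreducible and rational by \cite{KP}. The evaluation map $M_{0,1}(W,c)\to W$ is Zariski locally trivial, so its fibre $E_c$ is irreducible and unirational. Finally, $\cT_{a,b}$ is open in a Zariski locally trivial bundle over $M_{0,3}(W,a)$ with fibre $E_b\times E_1\times E_1$. For $W=LG(3,6)$ we find $\dim\cT_{a,b}=4e$.

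If $\omega_i$ has type $(a,b)$, the image of $\alpha_{i0}+\cdots+\alpha_{i3}$ is a tree $T_i\subseteq\overline S$ of type $(a,b)$, whose degree we denote by $e_i$. For $a=0$, the legs pass through a node of $\overline S$ along three distinct rulings of its tangent cone. Let $\theta_i:=2\alpha_{i0}+\alpha_{i1}+\alpha_{i2}+\alpha_{i3}$. Set $Z_i:=\theta_i$ if $a=0$ and $Z_i:=\theta_i-\alpha_{i0}$ if $a\geq1$. Then
\begin{equation}\label{eq:Z}
Z_i^2=-2,\qquad h\cdot Z_i=e_i,\qquad (h-Z_i)\cdot\alpha_{ij}\geq0 .
\end{equation}
A form vanishes on $T_i$ if and only if its pull-back to $S$ vanishes on $Z_i$.

If $\omega_2=0$, then $\overline S$ has a $D_4$ singularity $p\notin T_1$ with fundamental cycle $\theta_2$. Its tangent cone is a double plane $P=\{z=0\}\subseteq T_pW$. The local equation of $\overline S$ lies in the ideal $J_{p,P}:=(z^2)+\mathfrak m_p^3\subseteq \OO_W$, which has colength $9$. Since $z^2\in \mathfrak m_p^3$ on $\overline S$, we have $J_{p,P}\cdot\OO_S=\OO_S(-3\theta_2)$. Writing $\overline S\in|\OO_W(n)|$, we obtain
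\begin{equation}\label{eq:bound}
h^0\bigl(W,\I_{T_1}\cdot J_{p,P}(n)\bigr)\leq 1+h^0(S,nh-Z_1-3\theta_2).
\end{equation}

By a \emph{configuration} we mean a pair of disjoint trees $(T_1,T_2)$, respectively a triple $(T_1,p,P)$ with $p\notin T_1$, of the kind prescribed by the table. A surface \emph{contains} $(p,P)$ if its equation lies in $J_{p,P}$.

\begin{proposition}\label{prop:family}
Let $B$ be an irreducible variety parametrizing a flat family of surfaces in $W$, together with configurations contained in them. Suppose that one member arises from an admissible surface. Then there is a rational map $B\dashrightarrow\cD_g$, and the closure of its image contains every admissible surface arising in the family.
\end{proposition}

\begin{proof}
A surface containing a tree with $a=0$ is singular at the triple point. A surface containing $(p,P)$ has Milnor number at least $4$ at $p$, with equality only for a $D_4$ singularity. By semicontinuity of the total Milnor number, all members close to an admissible one have the same singularities as it does. Their minimal resolutions are $K3$ surfaces carrying the class $h$ and curves $\alpha_{ij}$ with the same intersection numbers. The class $\ell=h+\omega_1+\omega_2$ is well defined, because the legs of each tree are ordered. By specialization of Picard groups and of nefness, the very general member is admissible. This gives the required map.
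\end{proof}

\section{The unirational parametrizations in genus at most $27$}

\subsection{Two trees on the Lagrangian Grassmannian}

\begin{proposition}\label{prop:LG}
The space $\cD_g$ is unirational for $g=15,19,21,23,25$.
\end{proposition}

\begin{proof}
Here $W=LG(3,6)$ and $e:=e_1+e_2\leq8$. By (\ref{eq:Z}) and Proposition \ref{prop:h}(3), we have $h^0(h-Z_1-Z_2)=8-e$. Hence $T_1\cup T_2$ spans a $\PP^{e+1}$, which is the largest possible dimension. The pairs of trees with this property form an open subset of a product of two irreducible unirational varieties. Over this subset, the spaces $\PP^9\supseteq T_1\cup T_2$ form a Zariski locally trivial Grassmann bundle. Let $B$ be the open part of this bundle where $\PP^9\cap W$ is a surface. Then $B$ is unirational and every admissible surface arises from a point of $B$. We conclude by Proposition \ref{prop:family}.
\end{proof}

\subsection{A tree and a singular point on the quadric threefold}

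\begin{proposition}\label{prop:Q}
The space $\cD_g$ is unirational for $g=13,17$.
\end{proposition}

\begin{proof}
In both cases $e_1=5$. The class $D:=3h-Z_1-3\theta_2$ satisfies $D^2=4$ and $D\cdot\alpha_{ij}\geq0$. We claim that it is nef. Otherwise there is a smooth rational curve $\Gamma$ of level $m\geq1$ with $D\cdot\Gamma<0$. The class $r:=mD-3\Gamma$ lies in $\DD$, and
$$|r|^2=18-4m^2+6m\,(D\cdot\Gamma).$$
This forces $m=1$ and $|r|^2\leq8$. Write $r=3u-Z_1$, where $u=h-\theta_2-\Gamma\in\DD$. The triangle inequality gives $|u|^2\leq2$, with equality only if $u=Z_1$. Thus $\Gamma$ equals $h-\theta_2$ or $h-\theta_2-Z_1$. These classes have squares $4$ and $-8$, a contradiction.

Hence $h^0(D)=4$. By (\ref{eq:bound}), the space of cubic sections of $W$ containing $(T_1,p,P)$ has vector dimension at most $5$. For any configuration this dimension is at least $30-16-9=5$. The configurations for which equality holds form an open subset of $\cT_{a,b}\times\PP(T_W^\vee)$, and the surfaces containing them form a Zariski locally trivial $\PP^4$-bundle over it. Proposition \ref{prop:family} applies to this bundle.
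\end{proof}

\subsection{The quintic del Pezzo threefold}
Let $W\subseteq G(2,5)$ be the smooth quintic del Pezzo threefold. Recall from \cite{IP} that $W$ is unique up to isomorphism and rational, that $\mathrm{Aut}(W)=\mathrm{PGL}_2$, and that the degree of every surface in $W$ is divisible by $5$. The variety $\mathcal L$ of pointed lines on $W$ is a $\PP^1$-bundle over $\PP^2$.

\begin{proposition}\label{prop:V5}
The space $\cD_{27}$ is unirational.
\end{proposition}

\begin{proof}
We first show that $D:=2h-Z_1-3\theta_2$ is not effective. We have
$$D^2=-4,\qquad D\cdot\alpha_{ij}\geq0,\qquad D\cdot Z_1=14,\qquad D\cdot\theta_2=6.$$
Suppose that $|D|$ has a member, and let $\beta$ be the sum of its components of level $0$. Since $(D-\beta)^2\leq-4$, the remaining part is not an irreducible curve. So $D-\beta=\Gamma'+\Gamma''$, with $\Gamma'$ and $\Gamma''$ irreducible of level $1$. Put $r:=\Gamma'-\Gamma''\in\DD$. From $(D-\beta)^2+r^2=2\Gamma'^2+2\Gamma''^2\geq-8$ we get
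\begin{equation}\label{eq:four}
2D\cdot\beta+|\beta|^2+|r|^2\leq4.
\end{equation}
Moreover $r+\beta\equiv Z_1+\theta_2$ modulo $2\DD$, so each of the two summands of $\DD$ contributes at least $2$ to (\ref{eq:four}). Hence equality holds. This means that $\Gamma'^2=\Gamma''^2=-2$ and $D\cdot\beta=0$, and that in each summand one of $r,\beta$ is a root and the other is zero. Two roots of $D_4$ which are congruent modulo $2D_4$ agree up to sign. As $D\cdot Z_1$ and $D\cdot\theta_2$ are positive, we find $\beta=0$ and $r=\pm Z_1\pm\theta_2$. But then $0=\Gamma'^2-\Gamma''^2=D\cdot r=\pm14\pm6$, which is absurd.

By (\ref{eq:bound}), $\overline S$ is the only quadric section of $W$ containing $(T_1,p,P)$. Consider the variety of configurations contained in exactly one quadric section. By Proposition \ref{prop:family}, one of its irreducible components $B$ dominates $\cD_{27}$. The group $\mathrm{PGL}_2$ acts on the fibres of this map with generically finite stabilizers, so $\dim B\geq14$.

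We claim that the map $B\to\mathcal L^3\times\PP(T_W^\vee)$, which records the three pointed legs and $(p,P)$, is injective. Its target is rational of dimension $14$, so this will show that $B$ is rational.

We must check that a twisted cubic $C\subseteq W$ is determined by any three of its points. The curve $C$ lies neither in a Schubert variety $\PP^3$ nor in a $G(2,4)$, for otherwise $\langle C\rangle\cap W$ would contain a surface of degree at most $2$. Hence the lines parametrized by $C$ are the rulings of a smooth cubic scroll in $\PP^4$. Any three rulings are pairwise skew and span $\PP^4$, so they have a unique transversal, which is the directrix of the scroll. The Schubert variety of lines meeting the directrix has degree $3$. Its intersection with $W$ is a linear section, whose components have total degree at most $3$. This intersection therefore contains no surface, and it is supported on $C$. The claim follows.
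\end{proof}

\section{Genus $29$ and the invariant quartic of $\mathrm{Sp}_6$}

Let $W=LG(3,6)$ and $G=\mathrm{PSp}_6$. We use coordinates $(x,X,Y,y)$ on $\CC^{14}$, where $X$ and $Y$ are symmetric $3\times3$ matrices, and we write $X^\#$ for the adjugate. Then $W$ is the closure of the set of points $(1,X,X^\#,\det X)$. The quartic
$$q=(xy-\tr XY)^2+4x\det Y+4y\det X-4\tr(X^\#Y^\#)$$
is invariant under $\mathrm{Sp}_6$. The group $G$ has four orbits in $\PP^{13}$, with closures
$$W\subseteq\Omega\subseteq\{q=0\}\subseteq\PP^{13}$$
of dimensions $6,9,12,13$, where $\Omega$ is the singular locus of the quartic. The affine hypersurface $\{q=1\}$ is isomorphic to $\mathrm{Sp}_6/\mathrm{SL}_3$. We refer to \cite{IR} for these facts.

\subsection{The linear span of a tree}
For $a=1,2$ we set
$$I_a:=\bigl\{(T,p):\ T\in\cT_{a,1},\ \dim\langle T\rangle=a+3,\ p\in\langle T\rangle\bigr\}.$$
These are irreducible varieties of dimensions $20$ and $25$, with $G$-equivariant maps to $\PP^{13}$.

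\begin{proposition}\label{prop:span}
Let $a\in\{1,2\}$.
\begin{enumerate}
\item For a general $T\in\cT_{a,1}$, the restriction of $q$ to $\langle T\rangle$ is non-zero and has multiplicity exactly $2$ at some point of $T$.
\item The inverse image of $\Omega$ in $I_a$ has codimension at least $a+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $G$ is transitive on pointed lines in $W$. It is also transitive on pointed smooth conics, since each such conic is a plane section of a quadric $LG(2,4)\subseteq W$. We may therefore fix the spine to be the closure of $\{X=tE\}$, for a matrix $E$ of rank $a$, and attach the legs at distinct values $t_1,t_2,t_3\in\CC$. The $j$-th leg is the closure of $\{X=t_jE+s\,v_jv_j^{\mathsf T}: s\in\CC\}$, where $0\neq v_j\in\CC^3$. Along this leg the vector $(1,X,X^\#,\det X)$ is an affine function of $s$. Let $w_j$ be the coefficient of $s$. A point of $\langle T\rangle$ has the form
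$$p=p_0+z_1w_1+z_2w_2+z_3w_3,$$
with $p_0$ in the span of the spine. Codimensions can be computed in the space of parameters $(p_0,z_j,v_j)$.

\smallskip
\emph{The case $a=1$.} Take $E=\mathrm{diag}(1,0,0)$. Let $n_j\in\CC^2$ consist of the last two entries of $v_j$, and put
$$A=\sum z_jn_jn_j^{\mathsf T},\qquad B=\sum t_jz_jn_jn_j^{\mathsf T}.$$
The point $p$ lies in the linear space where $y$ and the first row of $Y$ vanish. The lower right $2\times2$ blocks of $X$ and $Y$ are $A$ and $B^\#$. On this linear space $q$ equals $\tr(AB^\#)^2-4\det A\det B$, which is the discriminant of the binary form
$$\det(\lambda A+\mu B)=\sum_{i<j}z_iz_j(n_i\wedge n_j)^2(\lambda+\mu t_i)(\lambda+\mu t_j).$$
For general $n_j$ this discriminant has degree exactly $2$ in $z_1$. So $q|_{\langle T\rangle}$ has multiplicity $2$ at the point $w_1\in T$.

Up to a constant, $q$ is the Gram determinant of $A$ and $B$ for the non-degenerate ternary form $\det$. Its differential vanishes only when $A$ and $B$ are linearly dependent. Thus $p\in\Omega$ implies a relation
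\begin{equation}\label{eq:rel}
\sum_j(\lambda+\mu t_j)\,z_jn_jn_j^{\mathsf T}=0,\qquad(\lambda,\mu)\neq(0,0).
\end{equation}
The three matrices $z_jn_jn_j^{\mathsf T}$ are dependent only along the six divisors $z_j=0$ and $n_i\wedge n_j=0$. At a general point of each divisor there is exactly one relation. On the first three it has two zero coefficients. On the other three it has one zero coefficient, and the ratio of the remaining two varies with $z_i/z_j$. In neither case is it of the form (\ref{eq:rel}). The codimension is therefore at least $2$.

\smallskip
\emph{The case $a=2$.} Take $E_{12}=E_{21}=1$ and all other entries of $E$ zero. Write $v_j=(\xi_j,\eta_j,s_j)$ and $\sigma_n=\sum t_j^nz_js_j^2$. As $p_0$ varies, the coordinates $x,X_{12},Y_{33}$ of $p$ take arbitrary values. The other coordinates are
\begin{gather*}
Y_{11}=Y_{22}=0,\qquad X_{33}=\sigma_0,\qquad Y_{12}=-\sigma_1,\qquad y=-\sigma_2,\\
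X_{11}=\sum z_j\xi_j^2,\qquad X_{13}=\sum z_js_j\xi_j,\qquad Y_{23}=\sum t_jz_js_j\xi_j,\\
X_{22}=\sum z_j\eta_j^2,\qquad X_{23}=\sum z_js_j\eta_j,\qquad Y_{13}=\sum t_jz_js_j\eta_j.
\end{gather*}
As a polynomial in $(x,Y_{33})$, the quartic $q$ has degree at most $2$. Its quadratic part has the matrix
$$\mathbf H=\begin{pmatrix}\sigma_2^2&\sigma_0\sigma_2-2\sigma_1^2\\ \sigma_0\sigma_2-2\sigma_1^2&\sigma_0^2\end{pmatrix},\qquad\det\mathbf H=4\sigma_1^2(\sigma_0\sigma_2-\sigma_1^2).$$
In particular, for general $T$, the restriction $q|_{\langle T\rangle}$ has multiplicity $2$ at $(1,0,0,0)\in T$. Furthermore, at $p$ we have
$$\frac14\frac{\partial q}{\partial X_{22}}=y(X_{11}X_{33}-X_{13}^2)+X_{33}Y_{23}^2+X_{11}Y_{12}^2+2X_{13}Y_{12}Y_{23}=-z_1z_2z_3\,\Delta_\xi^2,$$
where $\Delta_\xi$ is the determinant with rows $(s_j,t_js_j,\xi_j)$. The last equality is the expansion of a Gram determinant. By symmetry, $\frac14\partial q/\partial X_{11}=-z_1z_2z_3\Delta_\eta^2$.

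Hence $p\in\Omega$ forces $(z_j,v_j)$ into the locus
$$\Sigma:=\{z_1z_2z_3=0\}\cup\{\Delta_\xi=\Delta_\eta=0\}.$$
Its only divisorial components are the $\{z_j=0\}$, and $\det\mathbf H$ vanishes identically on none of them. Moreover, $\mathbf H=0$ only if $\sigma_0=\sigma_1=\sigma_2=0$, that is, if $z_js_j=0$ for all three $j$. So, for $r=0,1,2$, the part of $\Sigma$ where $\mathbf H$ has rank $r$ has codimension at least $3-r$. Over this part, the equations $\partial q/\partial x=\partial q/\partial Y_{33}=0$ impose at least $r$ conditions on $p_0$. The total codimension is at least $3$.
\end{proof}

Let $O:=\PP^{13}\setminus\{q=0\}$ be the open orbit, and set $I:=I_1\times_{\PP^{13}}I_2$.

\begin{proposition}\label{prop:open}
Every irreducible component of the inverse image of $O$ in $I$ is unirational.
\end{proposition}

\begin{proof}
Let $\widetilde O\to O$ be the \'etale double cover $\tau^2=q$. Thus $\widetilde O=\{q=1\}/\pm1=G/\mathrm{SL}_3$. Put $\widetilde I_a:=I_a\times_{\PP^{13}}\widetilde O$.

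We first show that the components of $\widetilde I_a$ are unirational. Let $T$ be the generic tree, defined over $K=\CC(\cT_{a,1})$. Each component of $T$ has a $K$-point, so it is isomorphic to $\PP^1_K$. By Proposition \ref{prop:span}(1), there is a point $o\in T(K)$ at which $q|_{\langle T\rangle}$ has multiplicity $2$. The quadratic term of $q$ at $(1,0,0,0)$ is $y^2$, and $\mathrm{Sp}_6(K)$ is transitive on $W(K)$. So the quadratic term at $o$ is the square of a linear form $\lambda$ over $K$, which is non-zero on $\langle T\rangle$. We can write
$$q(o+sv)=s^2\bigl(\lambda(v)^2+s\,q_3(v)+s^2q_4(v)\bigr).$$
Projection from $o$ now exhibits the double cover of $\langle T\rangle$ birationally as the conic bundle
$$\tau'^2=\lambda(v)^2+s\,q_3(v)+s^2q_4(v)$$
over a projective space. The generic conic has the two smooth rational points $(s,\tau')=(0,\pm\lambda(v))$, and each of its components contains one of them. Every component of $\widetilde I_a$ is therefore rational over $K$, hence unirational over $\CC$.

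Let $F_a$ be the fibre of $\widetilde I_a$ over the base point of $\widetilde O$. Since $\mathrm{SL}_3$-torsors are Zariski locally trivial, the map $G\to\widetilde O$ has a rational section. So $\widetilde I_a$ is birational to $\widetilde O\times F_a$, and the components of $F_a$ are unirational. Finally, $G\times F_1\times F_2$ surjects onto the inverse image of $O$ in $I$.
\end{proof}

\subsection{The parametrization of $\cD_{29}$}

\begin{proposition}\label{prop:29}
The space $\cD_{29}$ is unirational.
\end{proposition}

\begin{proof}
Let $S=\overline S=W\cap\PP^9$ be admissible. Proposition \ref{prop:h}(3) gives
$$h^0(h-Z_1)=5,\qquad h^0(h-Z_2)=4,\qquad h^0(h-Z_1-Z_2)=0.$$
So $\langle T_1\rangle=\PP^4$ and $\langle T_2\rangle=\PP^5$ together span $\PP^9$, and they meet in a single point $p$. The systems $|h-Z_i|$ are base point free, hence $W\cap\langle T_i\rangle=T_i$. As the trees are disjoint, $p\notin W$.

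Thus every admissible surface gives a point of the open subset of $I$ where $p\notin W$, the trees are disjoint, and they span a $\PP^9$ which cuts $W$ in a smooth surface. By Proposition \ref{prop:family}, some irreducible component $B$ of this open subset dominates $\cD_{29}$.

The group $G$ acts on $B$ and preserves the fibres of this map. We claim that the stabilizers are finite. Since $\mathrm{Aut}(S,h)$ is finite, an infinite stabilizer would give a non-zero element of $\mathfrak{sp}_6$ with an eigenspace of dimension at least $10$ in $\CC^{14}$. Such elements, together with $0$, form a closed invariant cone, which would contain a long root vector. However, under $\mathrm{Sp}_4\times\mathrm{SL}_2$ we have $\CC^{14}=(\CC^5\otimes\CC^2)\oplus\CC^4$, so a long root vector is nilpotent with $9$-dimensional kernel. This proves the claim, and it follows that $\dim B\geq11+21=32$.

By Proposition \ref{prop:span}, the part of $I$ lying over the orbit $\{q=0\}\setminus\Omega$ has dimension at most $19+24-12=31$. The part lying over the orbit $\Omega\setminus W$ has dimension at most $18+22-9=31$. The general point of $B$ therefore lies over $O$, and $B$ is unirational by Proposition \ref{prop:open}.
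\end{proof}

\noindent\emph{Proof of Theorems \ref{thm:main} and \ref{thm:D4}.} Theorem \ref{thm:D4} is the combination of Propositions \ref{prop:LG}, \ref{prop:Q}, \ref{prop:V5} and \ref{prop:29}. By Proposition \ref{prop:lattice}, it implies Theorem \ref{thm:main} for $13\leq g\leq29$. The cases $g\leq11$ are covered by \cite{GS} and \cite{KLV}. \hfill$\Box$

\begin{thebibliography}{FHM}

\bibitem[Ba]{Ba} I. Barros, \emph{A simple criterion for the uniruledness of an orthogonal modular variety}, arXiv:2503.16201.

\bibitem[Do]{Do} I. Dolgachev, \emph{Mirror symmetry for lattice polarized $K3$ surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Annalen \textbf{354} (2012), 465--496.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, Advances in Math. \textbf{290} (2016), 314--328.

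\bibitem[FHM]{FHM} M. Fortuna, M. Hoff and G. Mezzedimi, \emph{Unirational moduli spaces of some elliptic $K3$ surfaces}, arXiv:2008.12077.

\bibitem[GS]{GS} A. Garbagnati and A. Sarti, \emph{Projective models of $K3$ surfaces with an even set}, Advances in Geometry \textbf{8} (2008), 413--440.

\bibitem[vGS]{vGS} B. van Geemen and A. Sarti, \emph{Nikulin involutions on $K3$ surfaces}, Math. Zeitschrift \textbf{255} (2007), 731--753.

\bibitem[GLT]{GLT} F. Greer, Z. Li and Z. Tian, \emph{Picard groups on moduli of $K3$ surfaces with Mukai models}, International Math. Res. Notices (2015), 7238--7257.

\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{Geometry of the Lagrangian Grassmannian $LG(3,6)$ with applications to Brill--Noether loci}, Michigan Math. J. \textbf{53} (2005), 383--417.

\bibitem[IP]{IP} V. Iskovskikh and Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

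\bibitem[KP]{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001, 187--201.

\bibitem[KLV]{KLV} A. L. Knutsen, M. Lelli-Chiesa and A. Verra, \emph{Moduli of non-standard Nikulin surfaces in low genus}, arXiv:1802.01201.

\bibitem[LKV]{LKV} M. Lelli-Chiesa, A. L. Knutsen and A. Verra, \emph{(Uni)rational parametrizations of $\mathcal R_{g,2}$, $\mathcal R_{g,4}$ and $\mathcal R_{g,6}$ in low genera}, arXiv:2310.16635.

\bibitem[Mu]{Mu} S. Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions \textbf{15} (2002), 125--150.

\bibitem[Ni]{Ni} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izvestija \textbf{14} (1980), 103--167.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of $K3$ surfaces}, American Journal of Math. \textbf{96} (1974), 602--639.

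\bibitem[V]{V} A. Verra, \emph{Geometry of genus $8$ Nikulin surfaces and rationality of their moduli}, arXiv:1509.03364.

\end{thebibliography}
\end{document}
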